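\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}}

\title{Entropy and the Number of Neurons Needed\\ to Embed a Dynamical System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A contracting reservoir driven by observations of a dynamical system represents that system through a continuous map, called the generalised synchronisation (GS). Existing embedding theorems for the GS assume a contraction strong enough to make it differentiable.

In this paper we allow any rate of contraction. Let the drive system be a smooth diffeomorphism of a compact $q$-manifold, with topological entropy $h$ and countably many periodic points. We prove that a reachable linear reservoir with $N$ neurons and spectral radius $\rho<1$ yields a topological embedding for generic observations as soon as
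\[
N>2q-2+2\max\{1,\ h/\log(1/\rho)\}.
\]
The same holds for almost every $\tanh$ Echo State Network whose reservoir matrix has norm $\rho<1$. In particular $2q+1$ neurons suffice when $\rho<e^{-2h/3}$.

For linear reservoirs we prove a finer condition involving every eigenvalue, and show that it is sharp in each dimension $q\geq2$: on the other side of the threshold, injectivity fails for an open set of observations. The displayed threshold is sharp for every surface diffeomorphism of positive entropy.
\end{abstract}

\section{Background}

Let $M$ be a compact smooth manifold without boundary, of dimension $q\geq1$. Let $\phi\in\Diff^1(M)$, let $\omega:M\to\R$ be a continuous observation function, and let $F:\R^N\times\R\to\R^N$ be a state contracting reservoir map. The GS is the unique continuous solution $f_\omega=f_{(\phi,\omega,F)}$ of
\[
f_\omega=F(f_\omega\circ\phi^{-1},\omega).
\]
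The state of the drive system can be read from the reservoir exactly when $f_\omega$ is injective.

\begin{defn}
(Topological embedding) A topological embedding is a homeomorphism onto its image. Since $M$ is compact, $f_\omega$ is a topological embedding if and only if it is injective.
\end{defn}

\begin{defn}
(Generic observations) A property holds for generic observations if, for every $1\leq r\leq\infty$, it holds on a countable intersection of dense open subsets of $C^r(M,\R)$. It \emph{fails robustly} if it fails on a non-empty open subset of $C^1(M,\R)$, and hence on a non-empty open subset of every $C^r(M,\R)$.
\end{defn}

The theorem of \citet{Takens} was extended to linear reservoirs $F(x,z)=Ax+Cz$ in \citet[Theorem 4.2.1]{Thesis} and \citet{GHO}. Here
\begin{equation}\label{linearGS}
f_\omega=\sum_{k\geq0}A^kC\,\omega\circ\phi^{-k},
\end{equation}
and the conclusion is that $f_\omega$ is a smooth embedding for generic $\omega\in C^2(M,\R)$. The drive system must have finitely many periodic points, each with distinct multipliers. The reservoir must satisfy four conditions: (A) $N>\max\{2q,\ell\}$, where $\ell$ is the lowest common multiple of the periods; (B) a bound on the spectral radius $\rho(A)$ in terms of the multipliers; (C) an independence condition at each periodic point; and
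\begin{itemize}
\item[(D)] the vectors $C,AC,\ldots,A^{N-1}C$ form a basis of $\R^N$.
\end{itemize}
The proof works with a twice differentiable GS. It is supplied by Lemma 4.4.1 of \citet{Thesis}, which asks among other things that $\|A^k\|\,\|T\phi^{-k}\|_\infty<1$ for some $k$.

Related work stays in the differentiable regime. \citet{HHD} conjectured an embedding theorem for Echo State Networks (ESNs) with $\|A\|_2\|T\phi^{-1}\|_\infty<1$. \citet{Hart25} obtained embeddings for generic reservoir maps. \citet{AOR} treat fixed linear reservoirs in continuous time, contracting faster than the drive system expands backwards. In observer theory, \citet{AP} and \citet{BAS} fix the observation and prove injectivity for almost every choice of sufficiently fast eigenvalues.

Reservoirs are commonly run with a spectral radius close to $1$, and then a chaotic drive system typically produces a GS that is only H\"older continuous \citep{KMY,HOY,Stark}. The image may have a larger dimension than $M$. This was observed for recursive filters by \citet{Badii} and for reservoir computers by \citet{JHart}. No smooth embedding can be expected here, but the GS may still be injective. Our aim is to find out how many neurons this takes.

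\section{Summary of novel results}

We consider two classes of reservoir map.

\begin{defn}\label{types}
(Reservoir types and forgetting rates)
\begin{itemize}
\item[(L)] $F(x,z)=Ax+Cz$, where $\rho(A)<1$ and (D) holds. If $|\mu_1|\geq\dots\geq|\mu_N|$ are the moduli of the eigenvalues of $A$, the \emph{forgetting rates} are $a_i=-\log|\mu_i|\in(0,\infty]$.
\item[(E)] $F(x,z)=\tanh(Ax+Cz+b)$, where $\|A\|_2<1$, $A$ is invertible, no entry of $A^{-1}C$ vanishes, and the entries of $C$ have distinct non-zero absolute values. The forgetting rates are $a_1=\dots=a_N=-\log\|A\|_2$.
\end{itemize}
\end{defn}

Apart from the contraction, these conditions hold for Lebesgue almost every $(A,C)$. The bias $b$ is arbitrary. Our only hypothesis on periodic points is the following, which holds for generic $\phi$ by the Kupka--Smale theorem.
\begin{itemize}
\item[(P)] For type (L), $\phi$ has at most countably many points of period at most $2q$. For type (E), $\phi$ has at most countably many periodic points.
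\end{itemize}
Let $h$ be the topological entropy of $\phi$. For $N\geq2q+1$ put
\[
S(\phi,F)=\sum_{i=1}^{N-2q+2}\min\Big\{1,\frac{a_i}{h}\Big\},
\]
where each term is $1$ if $h=0$.

\begin{theorem}\label{main}
Let $\phi\in\Diff^\infty(M)$, let $F$ be of type (L) or (E) with $N\geq2q+1$, and assume (P). If $S(\phi,F)>2$, then $f_\omega$ is a topological embedding for generic observations.
\end{theorem}

The proof also shows that these observations are prevalent in the sense of \citet{HSY}. The next result says that the condition is sharp. Recall that the north--south map of a sphere has one repelling and one attracting fixed point, and no other recurrent point.

\begin{theorem}\label{sharp}
Let $\phi_0$ be a $C^\infty$ diffeomorphism of a compact surface. Let $\phi=\phi_0$ if $q=2$, and let $\phi$ be the product of $\phi_0$ with the north--south map of the $(q-2)$-sphere if $q\geq3$. Let $F$ be of type (L), with distinct eigenvalues and $N\geq2q+1$. Suppose that $a_{N-2q+2}<h$, or that $\phi_0$ has a repelling periodic orbit. If $S(\phi,F)<2$, then injectivity of $f_\omega$ fails robustly.
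\end{theorem}

Taking for $\phi_0$ Smale's horseshoe map of the sphere, we obtain in each dimension $q\geq2$ one system for which $S=2$ is the threshold for all linear reservoirs with distinct eigenvalues. Two further consequences are immediate.

\begin{corollary}\label{radius}
Let $\phi\in\Diff^\infty(M)$ satisfy (P). Put $\rho=\rho(A)$ for type (L) and $\rho=\|A\|_2$ for type (E). Then $f_\omega$ is a topological embedding for generic observations whenever
\[
N>2q-2+2\max\Big\{1,\frac{h}{\log(1/\rho)}\Big\}.
\]
Thus $N\geq2q+1$ suffices if $\rho<e^{-2h/3}$, and for every $\rho<1$ if $h=0$.
\end{corollary}

\begin{corollary}\label{surface}
Let $q=2$, let $\phi\in\Diff^\infty(M)$ satisfy (P), and let $F$ be of type (L) with $N\geq5$ distinct eigenvalues of a common modulus $\rho$. Then injectivity of $f_\omega$ is generic if $N>2+2h/\log(1/\rho)$, and fails robustly if $N<2+2h/\log(1/\rho)$.
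\end{corollary}

For the second half, note that $3\log(1/\rho)<2h$ implies $a_{N-2}<h$. In higher dimensions an individual system may need fewer neurons than the worst case. For Anosov systems and slowly forgetting reservoirs we can again locate the threshold. We say that a hyperbolic set has \emph{stable rate greater than $a$} if $\|T\phi^k|_{E^s}\|=O(e^{-\lambda k})$ on it for some $\lambda>a$.

\begin{theorem}\label{anosov}
Let $\phi\in\Diff^2(M)$ be Anosov with unstable dimension $u$, and let $F$ be of type (L) with distinct eigenvalues. Suppose that $\kappa=N-2u\geq1$ and that the stable rate is greater than $a_\kappa$. Then injectivity of $f_\omega$ is generic if $a_1+\dots+a_\kappa>2h$, and fails robustly if $a_1+\dots+a_\kappa<2h$.
\end{theorem}

The argument has three stages.
\begin{enumerate}
\item We give $M$ a metric that discounts the past at a rate $\tau$, and prove injectivity when the forgetting rates are large compared with the box dimension in this metric. The method is that of \citet{SYC}, with boxes adapted to the eigenvalues in the manner of \citet{Falconer}.
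\item We bound that box dimension by $q-1+\max\{1,h/\tau\}$. Yomdin's theory alone gives $q+h/\tau$, and a volume estimate removes the excess.
\item For the converse, we design an observation that makes the GS write out arbitrary digit expansions along a horseshoe. After any small perturbation, the digits can be chosen one by one to produce a double point. This is the mechanism of blenders \citep{BD} and of stable intersections of Cantor sets \citep{MY}; see \citet{ACW} for blenders made from horseshoes of large entropy.
\end{enumerate}

\section{Consequences for learning}

If $f_\omega$ is a topological embedding, every continuous target function on $M$ is a continuous function of the reservoir state, so a polynomial readout approximates it uniformly. If $f_\omega$ is not injective, no readout recovers the state of the drive system.

For example, let $\phi$ be the cat map of the $2$-torus, so that $h=\log\frac{3+\sqrt5}{2}$. Let $A$ be $0.9$ times the cyclic shift matrix and let $C=(1,0,\ldots,0)^\top$. Then $2+2h/\log(1/0.9)\approx20.27$. By Corollary \ref{surface}, the GS is generically injective for $N\geq21$, and injectivity fails robustly for $5\leq N\leq20$. So the Echo State Property, condition (D) and $N\geq2q+1$ do not together guarantee a generic embedding.

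\section{Novel results in detail}

We regard $M$ as a submanifold of a Euclidean space and write $m_k=\phi^{-k}(m)$. The letter $K$ denotes positive constants that may change from line to line.

\subsection{Perturbing the observation function}

Fix smooth functions $\psi_1,\psi_2,\ldots$ with $\|\psi_j\|_{C^j}\leq2^{-j}$ whose span is dense in $C^0(M,\R)$. Give $\mathcal T=[-1,1]^{\mathbb N}$ the product topology and the uniform product measure. For a given $\omega\in C^1(M,\R)$ and $t\in\mathcal T$ put
\[
\omega_t=\omega+\sum_jt_j\psi_j,\qquad f_t=f_{\omega_t}.
\]
The functions $\omega_t$ have a common Lipschitz constant.

The GS is the fixed point of a uniform contraction of $C^0(M,\R^N)$, for a suitable norm on $\R^N$. By the implicit function theorem $\omega\mapsto f_\omega$ is a $C^1$ map from $C^0(M,\R)$ to $C^0(M,\R^N)$. Let $A_k$ and $C^{(k)}$ be the partial derivatives $D_xF$ and $D_zF$ at $(f_\omega(m_{k+1}),\omega(m_k))$. Differentiating the fixed point equation gives
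\begin{equation}\label{derivative}
\frac{d}{ds}\Big|_{s=0}f_{\omega+s\psi}(m)=\sum_{k\geq0}A_0\cdots A_{k-1}C^{(k)}\psi(m_k).
\end{equation}

\begin{defn}
(Reachable point) A point $m$ is reachable for $\omega$ if the vectors $A_0\cdots A_{k-1}C^{(k)}$, $k\geq0$, span $\R^N$.
\end{defn}

\begin{lemma}\label{avoid}
Let $Z$ be a separable metric space, and let $G:\mathcal T\times Z\to\R^p$ and each $\partial G/\partial t_j$ be continuous. Suppose that for every $\epsilon>0$ there are a finite cover $\{U_i\}$ of $Z$ and Borel sets $E_i\subset\R^p$ of total volume less than $\epsilon$ such that
\[
G(t,\zeta)-G(t,\zeta')\in E_i\qquad\text{for all }t\in\mathcal T,\ \zeta,\zeta'\in U_i.
\]
Then for almost every $t$, the map $G(t,\cdot)$ has no zero at which the vectors $\partial G/\partial t_j$ span $\R^p$.
\end{lemma}

The covering hypothesis holds, in particular, if $Z$ has upper box dimension less than $p$ and $G$ is Lipschitz in $\zeta$ uniformly in $t$.

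\begin{proof}
At such a zero choose $p$ coordinates of $t$ with invertible Jacobian. There is a neighbourhood $V\times U$ of the zero, with $V$ a product of intervals, on which $G$ is uniformly bi-Lipschitz as a function of these $p$ coordinates. By Fubini's theorem,
\[
\mathbb P\{t\in V:G(t,\zeta)\in E\}\leq K\operatorname{vol}(E)
\]
for every $\zeta\in U$ and Borel set $E$. Pick $\zeta_i$ in each non-empty $U_i\cap U$. If $G(t,\cdot)$ vanishes somewhere in $U_i\cap U$, then $G(t,\zeta_i)\in E_i$. So the $t\in V$ for which $G(t,\cdot)$ has a zero in $U$ have outer measure at most $K\epsilon$, for every $\epsilon$. Countably many sets $V\times U$ cover all the zeros in question.
\end{proof}

\begin{lemma}\label{reach}
Let $F$ be of type (L) or (E). For almost every $t$, every non-periodic point is reachable for $\omega_t$.
\end{lemma}

\begin{proof}
For type (L) this is (D). For type (E), write $x_k=f_t(m_k)$ and $z_k=\omega_t(m_k)$. Then $A_k=D_kA$ and $C^{(k)}=D_kC$, where $D_k$ is diagonal with entries $\cosh^{-2}(Ax_{k+1}+Cz_k+b)_i$. If $m$ is not reachable, there is a row vector $y_0\neq0$ such that $y_k=y_0A_0\cdots A_{k-1}$ satisfies $y_kD_kC=0$ for all $k\geq0$. We have
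\begin{equation}\label{recursion}
x_k=F(x_{k+1},z_k),\qquad y_k=y_{k+1}A^{-1}D_k^{-1}\neq0 .
\end{equation}
Hence $y_kA^{-1}C=0$ for $k\geq1$, that is,
\begin{equation}\label{singular}
\sum_{i=1}^N(y_{k+1}A^{-1})_i\,(A^{-1}C)_i\,\cosh^2\big((Ax_{k+1}+b)_i+C_iz_k\big)=0 .
\end{equation}
For any $x_{k+1}$ and any $y_{k+1}\neq0$, the left side is not identically zero in $z_k$. Indeed some coefficient is non-zero, and the terms grow at the distinct rates $2|C_i|$.

We use the following observation. If $H(\zeta,z)$ is real analytic and no $H(\zeta,\cdot)$ vanishes identically on $\R$, then the zero set of $H$ lies in countably many Lipschitz graphs $z=z(\zeta)$. This is because each zero satisfies $\partial_z^jH=0\neq\partial_z^{j+1}H$ for some $j\geq0$, so the implicit function theorem applies to $\partial_z^jH$.

Let $L=2N+q+1$. Treat $(x_{L+1},y_{L+1})\in\R^N\times(\R^N\setminus\{0\})$ and $z_1,\ldots,z_L$ as free variables, and define the other $x_k,y_k$ by \eqref{recursion}. Apply the observation to \eqref{singular} for $k=L,\ldots,1$ in turn. The solutions $(z_1,\ldots,z_L)$ then lie in the images of countably many Lipschitz maps $g$, each defined on a bounded subset of $\R^{2N}$ and depending only on $F$. For each $g$ apply Lemma \ref{avoid} to
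\[
G(t,(m,\zeta))=(\omega_t(m_1),\ldots,\omega_t(m_L))-g(\zeta).
\]
The variable $(m,\zeta)$ ranges over a set of box dimension less than $L$. If $m$ is not periodic then $m_1,\ldots,m_L$ are distinct, so the vectors $\partial G/\partial t_j$ span $\R^L$.
\end{proof}

\subsection{Injective GS}

\begin{defn}
(Discounted metric) For $\tau>0$ let $d_\tau(m,m')=\sup_{k\geq0}e^{-\tau k}\|m_k-m'_k\|$, and let $D(\tau)$ be the upper box dimension of $(M,d_\tau)$.
\end{defn}

The number $\tau D(\tau)$ is a form of the $\alpha$-entropy of \citet{Thieullen} and the estimation entropy of \citet{LM}.

\begin{theorem}\label{criterion}
Let $\phi\in\Diff^1(M)$, let $F$ be of type (L) or (E), and assume (P). Suppose that
\begin{equation}\label{condition}
\sum_{i=1}^N\min\{a_i,\tau\}>2\tau D(\tau)\qquad\text{for some }\tau>0.
\end{equation}
Then for every $\omega\in C^1(M,\R)$ the map $f_t$ is injective for almost every $t$. Moreover $f_\omega$ is injective for generic observations.
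\end{theorem}

\begin{proof}
Since $D(\tau)\geq q$, we have $N\geq2q+1$. Put $G(t,(m,m'))=f_t(m)-f_t(m')$.

\textbf{Step 1. The covering hypothesis.} Choose $0<\beta_i<\min\{a_i,\tau\}$, equal for equal $a_i$, with $\sum\beta_i>2\tau D(\tau)$. Suppose $d_\tau(m,\tilde m)\leq e^{-\tau n}$, so that $\|m_k-\tilde m_k\|\leq K\min\{1,e^{-\tau(n-k)}\}$. For type (L), split $\R^N$ into the real invariant subspaces belonging to the different moduli of the eigenvalues. On the subspace with rate $a_i$ we have $\|A^k\|\leq Ke^{-\beta_ik}$. By \eqref{linearGS}, the component of $f_t(m)-f_t(\tilde m)$ there has norm at most
\begin{equation}\label{geometric}
K\sum_{k\geq0}e^{-\beta_ik}\min\{1,e^{-\tau(n-k)}\}\leq Ke^{-\beta_in}.
\end{equation}
For type (E) the same bound holds for the whole vector, because $\tanh$ is $1$-Lipschitz. Now cover $M\times M$ by $\exp(2\tau n(D(\tau)+o(1)))$ products of sets of $d_\tau$-diameter at most $e^{-\tau n}$. On each product the increments of $G$ lie in a box of volume $K\exp(-n\sum\beta_i)$ that does not depend on $t$. The total volume tends to $0$, so Lemma \ref{avoid} applies to $G$.

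\textbf{Step 2. Pairs containing a non-periodic point.} Take $t$ as in Lemma \ref{reach}, and let $m\neq m'$ with $m$ non-periodic. Suppose a row vector $y$ annihilates every $\partial G/\partial t_j$ at $(t,(m,m'))$. By \eqref{derivative}, $y\,\partial G/\partial t_j$ is the integral of $\psi_j$ against a finite signed measure carried by the two backward orbits. This measure must be zero.

If $m'$ is not on the orbit of $m$, the atom at $m_k$ is $yA_0\cdots A_{k-1}C^{(k)}$, so reachability of $m$ gives $y=0$. Otherwise, after exchanging the points if necessary, $m'=m_l$ with $l\geq1$. The atom at $m_{l+k}$ is then
\[
y(A_0\cdots A_{l-1}-I)A_l\cdots A_{l+k-1}C^{(l+k)} .
\]
Reachability of $m'$ gives $y(A_0\cdots A_{l-1}-I)=0$. The product has spectral radius less than $1$, so again $y=0$. By Lemma \ref{avoid}, for almost every $t$ the map $f_t$ separates all these pairs.

\textbf{Step 3. Periodic pairs, type (L).} On the points of least period $n$ we have
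\[
f_t(m)=(I-A^n)^{-1}\sum_{k<n}A^kC\,\omega_t(m_k),
\]
which is Lipschitz in $m$ uniformly in $t$.

Consider the pairs on different orbits with given least periods $n\geq n'$. The span of the $\partial G/\partial t_j$ contains the fixed subspace spanned by $(I-A^n)^{-1}A^kC$, $k<n$, of dimension $\min\{N,n\}$. If $n>2q$, compose $G$ with a projection onto this subspace. The pairs form a set of box dimension at most $2q$, so Lemma \ref{avoid} shows that almost surely all of them are separated.

Next consider the pairs $(m,m_l)$, where $m$ has least period $n$; by symmetry we may take $1\leq l\leq n/2$. For $0\leq k<n-l$ the coefficient of $\omega_t(m_{k+l})$ in $G$ is $(I-A^n)^{-1}(A^l-I)A^kC$. These vectors span a subspace of dimension $\min\{N,n-l\}$, which exceeds $q$ if $n>2q$. The pairs form a set of box dimension at most $q$, so the same argument applies.

By (P), only countably many periodic pairs remain. For each of them $G$ is a non-constant affine function of $t$, and so is almost surely non-zero.

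\textbf{Step 4. Periodic pairs, type (E).} There are countably many such pairs, so fix one. Choose finitely many $\psi_j$ whose restrictions span all functions on the union of the two orbits. Let their coefficients range over $\R$ and fix the other coefficients. Then $G$ is real analytic in these variables, since the states on a periodic orbit form the fixed point of a finite dimensional analytic contraction. It is not identically zero: if $\omega_t(m')=0$ and $\omega_t(m)\to\infty$, then $|f_t(m)_1|\to1$ while $|f_t(m')_1|\leq\tanh(\sqrt N+\|b\|)$. By Fubini's theorem $G\neq0$ almost surely.

\textbf{Step 5. Genericity.} If $\omega\in C^r$, each $C^r$ neighbourhood of $\omega$ contains $\omega_t$ for a set of $t$ of positive measure. So injectivity holds on a dense set. This set is the intersection over $n$ of the open sets on which $f_\omega(m)\neq f_\omega(m')$ whenever $\|m-m'\|\geq1/n$.
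\end{proof}

\begin{remark}
If $F$ is of type (L) and $\|A^k\|\|T\phi^{-k}\|_\infty<1$ for some $k$, then for some $\tau<a_1$ the metric $d_\tau$ is bi-Lipschitz equivalent to the Euclidean one. For this $\tau$, condition \eqref{condition} reads $N\geq2q+1$. So Theorem \ref{criterion} contains the injectivity proved in the differentiable regime by \citet{Thesis}, without condition (C) or the bound $N>\ell$. Where the immersion theorem of that work (Theorem 4.4.2) also applies, the embedding is generically smooth.
\end{remark}

\subsection{Dimension and entropy}

Our goal in this subsection is the following estimate.

\begin{theorem}\label{dimension}
If $\phi\in\Diff^\infty(M)$, then $\tau D(\tau)\leq(q-1)\tau+\max\{\tau,h\}$ for every $\tau>0$.
\end{theorem}

We need two results from the literature.

\begin{theorem}\label{yomdin}
\citep{Yomdin,Gromov,Buzzi} Let $\phi\in\Diff^\infty(M)$, $r\in\mathbb N$ and $\gamma>0$. There is $K$ such that, for every $n\geq0$, $M$ is covered by the images of at most $Ke^{(h+\gamma)n}$ maps $\theta\in C^r([0,1]^q,M)$ for which the derivatives of orders $1,\ldots,r$ of $\phi^{-k}\circ\theta$ are bounded by $K$ for all $0\leq k\leq n$.
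\end{theorem}

This is Yomdin's reparametrisation of a small Bowen ball by $Ke^{\gamma n/2}$ charts, applied to a cover of $M$ by $Ke^{(h+\gamma/2)n}$ Bowen balls of $\phi^{-1}$. See also \citet{BLY}.

\begin{theorem}\label{wongkew}
\citep{Wongkew,YC} For $0<\epsilon<1$, the zero set in $[0,1]^q$ of a non-zero polynomial is covered by $K\epsilon^{1-q}$ balls of radius $\epsilon$, where $K$ depends only on $q$ and the degree.
\end{theorem}

The next lemma is a covering estimate of Vitushkin type \citep[compare][]{YC}. Its point is that the number of charts multiplies $\epsilon^{1-q}$ and not $\epsilon^{-q}$, however much the charts overlap. For a map $\Phi$ into $\R^p$ and a set $I$ of $q$ coordinates, we write $\Phi_I$ for those components and $d\Phi_I$ for the wedge product of their differentials.

\begin{lemma}\label{cover}
Let $\Phi\in C^1(M,\R^p)$, $p\geq q$ and $0<\epsilon<1$. Suppose $M$ is covered by the images of $\nu$ continuous maps $\theta:[0,1]^q\to M$, and that each $\Phi\circ\theta$ is uniformly within $\epsilon$ of a polynomial map of degree at most $r$ which is $L$-Lipschitz on the cube. Then $\Phi(M)$ is covered by at most
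\[
K\Big(\nu\,\epsilon^{1-q}+\epsilon^{-q}\sum_I\int_M|d\Phi_I|\Big)
\]
balls of radius $K\epsilon$, where $K$ depends only on $p,q,r,L$.
\end{lemma}

\begin{proof}
Fix $\theta$ and its polynomial $P$, and let $J_I=\det DP_I$. After adding a small linear map to $P$, some $J_I$ is not identically zero and $\|\Phi\circ\theta-P\|\leq2\epsilon$. Let $\Sigma$ be the union of the boundary of the cube and the zero sets in the cube of all non-zero polynomials among the $J_I$ and $J_I^2-J_{I'}^2$. Put $c=\sqrt{pq}$, and call a point $v$ of the cube \emph{good} if $P(v)$ is at distance greater than $4c\epsilon$ from $P(\Sigma)$. By Theorem \ref{wongkew}, the image under $\Phi\circ\theta$ of the points that are not good is covered by $K\epsilon^{1-q}$ balls of radius $K\epsilon$.

Let $v$ be good, and let $U$ be its connected component in $[0,1]^q\setminus\Sigma$. Choose $I$ maximising $|J_I(v)|$. Throughout $U$ we have $J_I\neq0$ and $|J_I|\geq|J_{I'}|$ for all $I'$. Cramer's rule gives $\|DP\,(DP_I)^{-1}\|\leq c$ on $U$. For $\|y\|\leq4\epsilon$, solve $\dot w=(DP_I(w))^{-1}y$ with $w(0)=v$. Up to time $1$ the solution stays in
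\[
\{w\in U:\|P(w)-P(v)\|\leq4c\epsilon\},
\]
which is compact because $v$ is good. So $w(1)=:w_y$ exists, is continuous in $y$, and satisfies $P_I(w_y)=P_I(v)+y$.

The map $y\mapsto\Phi_I(\theta(w_y))-P_I(v)$ is within $2\epsilon$ of the identity. By Brouwer's fixed point theorem its image contains the ball of radius $2\epsilon$ about $0$. All the points $\Phi(\theta(w_y))$ lie in the closed ball $B$ of radius $(4c+4)\epsilon$ about $\Phi(\theta(v))$. The area formula therefore gives
\[
\int_{\Phi^{-1}(B)}|d\Phi_I|\geq\epsilon^q/K.
\]
Among these balls, for all charts and all good points, take a maximal disjoint family. It has at most $K\epsilon^{-q}\sum_I\int_M|d\Phi_I|$ members, and their doubles cover the images of all good points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
Fix $\gamma>0$ and integers $r,s\geq2$. Constants may depend on these, but not on $j$. Let $n=sj$ and $\epsilon=e^{-\tau n}$, and define
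\[
\Phi=(e^{-\tau k}\phi^{-k})_{k=0,j,2j,\ldots,sj}.
\]
The dimension of the target does not depend on $j$. Take the charts of Theorem \ref{yomdin} for time $n$, and subdivide their domains into cubes whose side is comparable to, and a small multiple of, $\epsilon^{1/r}$. By Taylor's theorem, Lemma \ref{cover} applies with $\nu\leq Ke^{(h+\gamma)n}\epsilon^{-q/r}$.

Given $I$, let $k$ be the largest time occurring among its coordinates. In each chart of Theorem \ref{yomdin} \emph{for time $k$}, the form $d\Phi_I$ is bounded by $Ke^{-\tau k}$. Hence
\[
\int_M|d\Phi_I|\leq Ke^{(h+\gamma-\tau)k}\leq Ke^{n\max\{0,h+\gamma-\tau\}}.
\]
It follows that $\Phi(M)$ is covered by at most
\[
K\exp\Big(n\big[(q-1+q/r)\tau+\max\{\tau,h+\gamma\}\big]\Big)
\]
balls of radius $K\epsilon$. Let $L\geq1$ be a Lipschitz constant of $\phi^{-1}$. If $\Phi(m)$ and $\Phi(m')$ lie in one ball, then $e^{-\tau k}\|m_k-m'_k\|\leq KL^j\epsilon$ for all $k$. For $k\leq n$ this follows by comparison with the preceding multiple of $j$, and for $k>n$ it holds because $M$ is bounded. So the preimages of the balls have $d_\tau$-diameter at most $K\exp(-n(\tau-s^{-1}\log L))$. For large $s$ we conclude that
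\[
(\tau-s^{-1}\log L)\,D(\tau)\leq(q-1+q/r)\tau+\max\{\tau,h+\gamma\}.
\]
Now let $r,s\to\infty$ and $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We check \eqref{condition}. If $h=0$, then $D(\tau)\leq q$ and any $0<\tau<a_1$ will do. If $h>0$, let $\kappa=N-2q+2$ and $\tau=\min\{a_\kappa,h\}$. Then
\[
\sum_{i=1}^N\min\{a_i,\tau\}=\sum_{i=1}^\kappa\min\{a_i,h\}+(2q-2)\tau>2h+(2q-2)\tau\geq2\tau D(\tau).\qedhere
\]
\end{proof}

\subsection{Non-injective GS}

From now on $F$ is of type (L) and $\phi\in\Diff^2(M)$. A \emph{horseshoe} is an infinite, transitive, locally maximal, totally disconnected hyperbolic set. A periodic orbit is \emph{repelling} if all its multipliers lie outside the unit circle. We use the standard theory of hyperbolic sets as in \citet{KH}, and begin with two lemmas. The first is a marker construction from symbolic dynamics.

\begin{defn}
(Tower) A tower of height $n$ is a disjoint union of compact sets $X,\phi^{-1}X,\ldots,\phi^{-(n-1)}X$ such that $\phi^{-n}X=X$ and $\phi^{-n}|_X$ is conjugate to a two-sided full shift.
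\end{defn}

\begin{lemma}\label{towers}
Let $\Lambda$ be a horseshoe of entropy $h_\Lambda>h'>0$. For arbitrarily large $n$, it contains two disjoint towers of height $n$, each with at least $e^{h'n}+1$ symbols.
\end{lemma}

\begin{proof}
The map $\phi^{-1}|_\Lambda$ is conjugate to the edge shift of a finite irreducible graph. After passing to a higher block presentation, some cycle avoids some vertex. There are then infinitely many first return loops at that vertex. Fix $h'<h''<h_\Lambda$. The number of loops at the vertex grows with the length at rate $h_\Lambda$, so there is a finite set $\mathcal L$ of first return loops with $\sum_{l\in\mathcal L}e^{-h''|l|}>1$. Let $g$ be the greatest common divisor of their lengths. By the renewal theorem, for all large multiples $n$ of $g$ there are at least $e^{h''n}/K$ concatenations of loops from $\mathcal L$ of total length $n$.

Choose a first return loop $l_0\notin\mathcal L$. Take as symbols the words of length $n$ made of $g$ copies of $l_0$ followed by loops from $\mathcal L$. In a bi-infinite concatenation of these words, the words begin exactly where the maximal runs of $l_0$ begin. So the concatenations form a tower of height $n$. Splitting the symbols into two halves gives the two towers.
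\end{proof}

The second lemma says that the GS can be prescribed along a tower. We write $B^u$ for the closed unit ball of $\R^u$.

\begin{lemma}\label{program}
Consider a tower of height $n\geq N$ inside a horseshoe of unstable dimension $u$ and stable rate greater than $\lambda>0$, and let $\mathcal O$ be an open neighbourhood of the tower. Let $W\subset\R^N$ contain $0$ and have fewer elements than the tower has symbols, and let $E:\R^u\to\R^N$ be linear. Then for every large $J_0$ there are $\omega_0\in C^1(M,\R)$, supported in $\mathcal O$, and a continuous map
\[
\pi:W^{\{j\geq J_0\}}\times B^u\to M
\]
whose values have their backward orbits in $\mathcal O$, such that for all $k\geq0$ and $J\geq J_0$,
\begin{align}
f_{\omega_0}(\pi(w,\xi))&=E\xi+\sum_{j\geq J_0}A^{nj}w_j,\label{p1}\\
\|\phi^{-k}\pi(w,\xi)-\phi^{-k}\pi(w,\xi')\|&\leq K\|\xi-\xi'\|,\label{p2}\\
\|\phi^{-k}\pi(w,\xi)-\phi^{-k}\pi(w',\xi)\|&\leq Ke^{-\lambda(nJ-k)}\quad\text{if }w_j=w_j'\text{ for }j<J.\label{p3}
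\end{align}
The same holds with a repelling periodic orbit in place of the tower, with $u=q$ and $W=\{0\}$.
\end{lemma}

\begin{proof}
Discard symbols until the alphabet can be labelled by $W\cup\{*\}$. For each symbol $s$ choose an open neighbourhood $U_s$ of the set of points of $X$ having $s$ in position $0$. Do this so that the closures of the sets $\phi^{-l}U_s$, $0\leq l<n$, are pairwise disjoint subsets of $\mathcal O$. Let $m(w)\in X$ have the symbol $*$ in position $0$, the symbol $w_j$ in each position $j\geq J_0$, and the symbol $0$ elsewhere. As $J_0\to\infty$ these points converge uniformly to $m^*=m(0)$.

Choose a smooth $\chi:M\to\R^u$ with $\chi(m^*)=0$ and $\ker D\chi(m^*)=E^s_{m^*}$. Local unstable manifolds vary continuously in the $C^1$ topology. So for small $\delta>0$, and then for large $J_0$, the local unstable manifold of $m(w)$ contains a unique point $\pi(w,\xi)$ at which $\chi=\delta\xi$. This point is continuous in $(w,\xi)$ and uniformly Lipschitz in $\xi$. Backward contraction of unstable manifolds gives \eqref{p2}. It also shows that the backward orbits of $\pi(w,\xi)$ and $m(w)$ stay within $O(\delta)$ of each other. For small $\delta$, the point $\phi^{-nj}\pi(w,\xi)$ therefore lies in $U_s$, where $s$ is the $j$th symbol of $m(w)$, for every $j\geq0$.

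Suppose $w_j=w'_j$ for $j<J$. The backward orbits of $\pi(w,\xi)$ and $\pi(w',\xi)$ then stay within $O(\delta)$ of each other, and of the horseshoe, up to time $nJ-k_0$, where $k_0$ is independent of $J$. The two points lie on one level set of $\chi$, so their displacement lies in a narrow cone about $E^s$. In an adapted metric and for small $\delta$, the map $\phi^{-1}$ keeps such displacements in the stable cone and lengthens them by a factor of at least $e^\lambda$. This proves \eqref{p3} for $k\leq nJ-k_0$. For larger $k$ it holds because $M$ is bounded.

For $m\in U_s$, set $\omega_0(m_l)=0$ when $N\leq l<n$. Use (D) to define $\omega_0(m_l)$ for $0\leq l<N$ by
\[
\sum_{l<N}A^lC\,\omega_0(m_l)=\begin{cases}s&\text{if }s\in W,\\ E\chi(m)/\delta&\text{if }s=*.\end{cases}
\]
Extend $\omega_0$ to $M$ with cut-off functions. Grouping \eqref{linearGS} into blocks of length $n$ gives \eqref{p1}.

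For a repelling orbit, let $\pi$ parametrise a small closed coordinate ball about a nearby non-periodic point. Its backward iterates are disjoint, lie in $\mathcal O$, converge to the orbit and satisfy \eqref{p2}. Define $\omega_0$ on the first $N$ iterates so that the sum above equals $E\pi^{-1}(m)$, and let it vanish on the rest.
\end{proof}

\begin{theorem}\label{double}
Let $A$ have distinct eigenvalues, and let $\Lambda$ be a horseshoe of entropy $h_\Lambda$ and unstable dimension $u$. Suppose that one of the following holds.
\begin{itemize}
\item[(i)] $\kappa=N-2u\geq1$ and $a_1+\dots+a_\kappa<2h_\Lambda$.
\item[(ii)] $\kappa=N-u-q\geq1$, $a_1+\dots+a_\kappa<h_\Lambda$, and $\phi$ has a repelling periodic orbit.
\end{itemize}
If the stable rate of $\Lambda$ is greater than $a_\kappa$, then injectivity of $f_\omega$ fails robustly.
\end{theorem}

\begin{proof}
Fix $\lambda>a_\kappa$ such that the stable rate is greater than $\lambda$. Fix $0<h'<h_\Lambda$ such that the inequality in (i) or (ii) holds with $h'$ in place of $h_\Lambda$. Let $n$ be one of the large integers given by Lemma \ref{towers}, and put $B=A^n$.

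\textbf{Step 1. Linear algebra.} Give $\R^N$ an inner product for which $A$ is normal. Write $\R^N=V_1\oplus V_2\oplus V_3$ for the orthogonal invariant subspaces on which the rates are respectively less than, equal to and greater than $a_\kappa$. Choose a subspace $Y$ of dimension $\kappa$ with $V_1\subset Y\subset V_1\oplus V_2$. It need not be invariant. Let $\Pi$ be the orthogonal projection onto $Y^\perp$, and let $\beta=e^{-na_\kappa}$.

Let $\Gamma$ equal $(B^\top B)^{1/2}$ on $V_1$ and $\beta I$ on $V_2\oplus V_3$. Then
\[
\|\Gamma\|<1,\qquad\|\Gamma^{-1}\|=\beta^{-1},\qquad\Pi\Gamma=\Gamma\Pi=\beta\Pi .
\]
On $V_1\oplus V_2$ we have $B=\Gamma Q$, where $Q$ is orthogonal, preserves $V_1$ and $V_2$, and commutes with $\Gamma$.

\textbf{Step 2. The digits.} Let $\{\mathbf e_i\}$ be an orthonormal basis of $V_1\oplus V_2$ with $\Gamma\mathbf e_i=e^{-na_i}\mathbf e_i$. Let $\mathcal D$ consist of all vectors
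\[
\sum_{i\in\mathcal I}2^{-N}e^{-na_i}k_i\,\mathbf e_i,\qquad k_i\in\mathbb Z,\quad|k_i|\leq4^Ne^{na_i},
\]
where $\mathcal I$ is any set of $\kappa$ indices that includes those of $V_1$. We claim that
\begin{equation}\label{net}
\min_{v\in\mathcal D}\big\|\Gamma^{-1}\big(y+(I-\Pi)Q^Jv\big)\big\|\leq\tfrac12\qquad\text{for all }J\geq0\text{ and }y\in Y\text{ with }\|y\|\leq1.
\end{equation}
The map $(I-\Pi)Q^J$ is an isometry of $V_1$. As a map from $V_2$ to $Y\cap V_2$, its matrix has orthonormal rows. By the Cauchy--Binet formula, some maximal square submatrix has determinant at least $2^{-N/2}$ in absolute value. That submatrix has norm at most $1$, so its inverse has norm at most $2^{N/2}$. Hence for some $\mathcal I$ there is $v^*$ in the span of $\{\mathbf e_i\}_{i\in\mathcal I}$ with $(I-\Pi)Q^Jv^*=-y$ and $\|v^*\|\leq2^{N/2}$. Rounding its coordinates towards zero gives $v\in\mathcal D$ with $\|\Gamma^{-1}(v-v^*)\|\leq2^{-N}\sqrt N\leq\frac12$. Since $\Gamma$ commutes with $(I-\Pi)Q^J$, this proves \eqref{net}.

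For large $n$ we can find sets $W_1,W_2\subset V_1\oplus V_2$, each containing $0$ and of cardinality at most $e^{h'n}$, with $\mathcal D\subset W_1-W_2$. In case (ii), take $W_1=\mathcal D$ and $W_2=\{0\}$, noting that $\#\mathcal D\leq K\exp(n\sum_{i\leq\kappa}a_i)$. In case (i), write each $k_i$ as a multiple of $L_i=\lceil e^{na_i/2}\rceil$ minus an element of $\{0,\ldots,L_i-1\}$. This gives sets of cardinality at most $K\exp(\frac n2\sum_{i\leq\kappa}a_i)$. In both cases $K$ depends only on $N$. We fix such an $n$, and later constants may depend on it.

\textbf{Step 3. The observation.} Identify $Y^\perp$ isometrically with $\R^u\times\R^u$ in case (i), and with $\R^u\times\R^q$ in case (ii). Write its elements as $\xi=E_1\xi^1-E_2\xi^2$. Apply Lemma \ref{program} with the data $(W_1,E_1)$ and $(W_2,E_2)$, to two disjoint towers in case (i), and to a tower and the repelling orbit in case (ii). Use disjoint neighbourhoods, and a common $J_0$ so large that $\|\sum_{j\geq J_0}B^jv_j\|\leq\frac12$ whenever all $v_j\in W_1-W_2$. We obtain maps $\pi_1,\pi_2$ with disjoint images. Let $\omega_0$ be the sum of the two observation functions.

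Let $\omega=\omega_0+\eta$ with $\|\eta\|_{C^1}<\epsilon$. The constants below do not depend on $\eta$, $\epsilon$ or $J$. For a pair of sequences $w=(w^1,w^2)$ put $v_j=w^1_j-w^2_j$. For $\xi\in Y^\perp$ with $\|\xi\|\leq1$, linearity in $\omega$ and \eqref{p1} give
\[
g(w,\xi):=f_\omega(\pi_1(w^1,\xi^1))-f_\omega(\pi_2(w^2,\xi^2))=\xi+\sum_{j\geq J_0}B^jv_j+R(w,\xi),
\]
where $R$ is the same difference formed with $f_\eta$. It suffices to show that $g$ has a zero when $\epsilon$ is small. By \eqref{linearGS} and \eqref{p2},
\begin{equation}\label{R1}
\|R\|\leq K\epsilon,\qquad\|R(w,\xi)-R(w,\xi')\|\leq K\epsilon\|\xi-\xi'\|.
\end{equation}
Each eigenspace of $\Gamma$ is $A$-invariant. If its eigenvalue is $e^{-na}$, then $\|A^k\|\leq e^{-ak}$ on it and $a\leq a_\kappa<\lambda$. Using \eqref{p3} and summing as in \eqref{geometric}, we find
\begin{equation}\label{R2}
\|\Gamma^{-J}(R(w,\xi)-R(w',\xi))\|\leq K\epsilon\qquad\text{if }w_j=w'_j\text{ for }j<J.
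\end{equation}

\textbf{Step 4. Solving the equation.} For small $\epsilon$, \eqref{R1} shows that $\xi\mapsto\xi-\Pi g(w,\xi)$ is a $\frac12$-contraction of the unit ball of $Y^\perp$ into itself. Let $\xi(w)$ be its fixed point. Then
\[
H(w):=g(w,\xi(w))=(I-\Pi)\Big(\sum_{j\geq J_0}B^jv_j+R(w,\xi(w))\Big)\in Y.
\]
Suppose $w'$ is obtained from $w$ by replacing a zero entry in position $J$ by a pair with difference $v\in\mathcal D$. The fixed point equation, the identity $\Pi\Gamma^J=\beta^J\Pi$ and \eqref{R2} give $\|\xi(w')-\xi(w)\|\leq K\beta^J$. Since $\|\Gamma^{-J}\|=\beta^{-J}$, it follows from \eqref{R1} and \eqref{R2} that
\begin{equation}\label{increment}
\big\|\Gamma^{-J}(H(w')-H(w))-(I-\Pi)Q^Jv\big\|\leq K\epsilon .
\end{equation}

We now construct sequences $w^{(J)}$, $J\geq J_0$, vanishing in all positions $j\geq J$, such that $y_J=\Gamma^{-J}H(w^{(J)})$ has norm at most $1$. For small $\epsilon$, the choice $w^{(J_0)}=0$ works by \eqref{R1}. Given $w^{(J)}$, take $v$ from \eqref{net} with $y=y_J$. Form $w^{(J+1)}$ by inserting in position $J$ a pair with difference $v$. By \eqref{increment},
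\[
\|y_{J+1}\|\leq\tfrac12+K\epsilon/\beta\leq1,
\]
provided $\epsilon$ is below a bound that does not depend on $J$. Thus $\|H(w^{(J)})\|\leq\|\Gamma\|^J\to0$. The map $g$ is continuous on a compact space, so it has a zero.
\end{proof}

\subsection{Surfaces and Anosov systems}

The horseshoes we need are provided by Katok's theorem.

\begin{theorem}\label{katok}
(\citealp{Katok}; in this form, \citealp{ACW}) Let $\phi\in\Diff^2(M)$, and let $\mu$ be an ergodic measure of positive entropy $h_\mu$ with no zero Lyapunov exponent. Let $-\lambda_\mu$ be its largest negative exponent. For every $\gamma>0$ there is a horseshoe with entropy greater than $h_\mu-\gamma$ and stable rate greater than $\lambda_\mu-\gamma$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{sharp}]
The maps $\phi$ and $\phi_0$ have the same entropy $h$, which is positive because $S(\phi,F)<2$. By the variational principle, $\phi_0$ has ergodic measures of entropy arbitrarily close to $h$. By Ruelle's inequality for $\phi_0$ and $\phi_0^{-1}$, such a measure has one exponent at least $h_\mu$ and one at most $-h_\mu$. So for every $\gamma>0$, Theorem \ref{katok} gives a horseshoe for $\phi_0$ whose entropy and stable rate are both greater than $h-\gamma$. If $q\geq3$, take its product with the repelling pole. In all cases we get a horseshoe for $\phi$ with the same bounds and with $u=q-1$.

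If $a_{N-2q+2}<h$, then $S(\phi,F)<2$ says that $\sum_{i\leq N-2q+2}a_i<2h$. Theorem \ref{double}(i) applies for small $\gamma$.

Otherwise the last term of $S(\phi,F)$ is $1$, so the other terms sum to less than $1$. Then $\sum_{i\leq N-2q+1}a_i<h$, and in particular $a_{N-2q+1}<h$. By hypothesis $\phi_0$, and hence $\phi$, has a repelling periodic orbit. Theorem \ref{double}(ii) applies for small $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anosov}]
Robust failure follows from the variational principle and Theorems \ref{katok} and \ref{double}(i). For the other half, note that (P) holds because all periodic points are hyperbolic. Put $\tau=a_\kappa$ and fix $\gamma>0$. Cover $M$ by $Ke^{(h+\gamma)n}$ Bowen balls of $\phi^{-1}$, of length $n$ and small fixed radius. For $m$ in the ball with centre $m^*$, let $m'$ be the point of $W^s_{\rm loc}(m)\cap W^u_{\rm loc}(m^*)$. Then $m'_n\in W^s_{\rm loc}(m_n)$, so $\|m_k-m'_k\|\leq Ke^{-\tau(n-k)}$ for $k\leq n$, and $d_\tau(m,m')\leq Ke^{-\tau n}$. On $W^u_{\rm loc}(m^*)$ the metric $d_\tau$ is at most $K$ times the Euclidean one. Each Bowen ball is therefore covered by $Ke^{u\tau n}$ sets of $d_\tau$-diameter at most $Ke^{-\tau n}$. Letting $\gamma\to0$ gives $\tau D(\tau)\leq u\tau+h$. Finally,
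\[
\sum_{i=1}^N\min\{a_i,\tau\}=\sum_{i\leq\kappa}a_i+2u\tau>2h+2u\tau\geq2\tau D(\tau),
\]
so Theorem \ref{criterion} applies.
\end{proof}

\section{Conclusions and open questions}

A reservoir that forgets slowly still embeds its drive system topologically for generic observations, at a cost of about $2h/\log(1/\rho)$ neurons. For linear reservoirs this cost is unavoidable in the worst case, and we have found the exact threshold.

Three questions are not settled here. The first is the boundary case $S(\phi,F)=2$. The second is whether Theorem \ref{sharp} remains true for surface diffeomorphisms with no repelling orbit when $a_{N-2}\geq h$. The third concerns ESNs, for which we have proved only that the stated number of neurons is sufficient. Saturation of the activation adds contraction, so a given ESN may need fewer.

\end{document}
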